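\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cran}{\operatorname{\overline{ran}}}
\newcommand{\cp}{{\cup}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
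\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{The Center of Operator-Valued Twisted Araki--Woods Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the center of the operator-valued twisted Araki--Woods algebra of an arbitrary Tomita correspondence over a $\sigma$-finite von Neumann algebra, for every local compatible braided twist of norm less than one. The answer is governed by a center-valued dimension function of the correspondence. It yields a necessary and sufficient condition for factoriality in which the twist does not appear. Over a factor, the algebra is a factor if and only if the correspondence is not invertible. As an application, we obtain factoriality and the type classification of scalar-valued twisted Araki--Woods algebras for such twists in infinite dimensions.
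\end{abstract}
\maketitle

\section{Introduction}

One of the first questions about a von Neumann algebra generated by field operators on a deformed Fock space is whether it is a factor. For the $q$-Gaussian algebras, this was proved in infinite dimensions in \cite{BKS97}, in large finite dimensions by \'Sniady \cite{Sni04} and in all dimensions at least two by Ricard \cite{Ric05}. In the non-tracial case, Shlyakhtenko \cite{Shl97} treated $q=0$, and the problem for general $q$ was completed by Kumar, Skalski and Wasilewski \cite{KSW23}, building on the dual and conjugate systems of Miyagawa and Speicher \cite{MS23}.

Less is known if the multiple of the tensor flip is replaced by a general solution $T$ of the Yang--Baxter equation, as in the work of Bo\.zejko and Speicher \cite{BS94} and in the twisted Araki--Woods algebras of Correa da Silva and Lechner \cite{CL23}. Following results in the tracial case such as \cite{Kro06}, Yang \cite{Yan23} proved factoriality and determined the type when $\norm{T}<1$ and the one-particle space is finite-dimensional. As he points out, a general twist need not restrict to any proper subspace, so that the reductions which handle infinite dimensions for $q$-Araki--Woods algebras are not available.

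Kumar R and Wirth \cite{KW24} introduced operator-valued versions $\Gamma=\Gamma_\T(\H,\J,(\U_t))$ of these algebras, in which the one-particle space is a Tomita correspondence $\H$ over a von Neumann algebra $M$. The center of $\Gamma$ always contains
\begin{equation*}
\Z_\H=\{c\in\Z(M)\mid c\xi=\xi c\text{ for all }\xi\in\H\},
\end{equation*}
and they proved equality in two situations \cite[Proposition 7.3, Corollary 7.7]{KW24}. In the first, $\H$ is mixing and the centralizer of the state on $M$ has a diffuse element. In the second, $\H$ contains a special orthonormal family whose size exceeds a threshold depending on $\norm{\T}$. For $\T=0$ one obtains the operator-valued semicircular systems of \cite{Shl99}. Here further sufficient conditions can be found in \cite{Shl99,KV19,Lee24} and results on fullness in \cite{KW26}, and there are complete answers for the correspondences coming from finite weighted graphs \cite{HN18} and from representations of discrete groups \cite{HT21}.

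In this article we determine the center of $\Gamma$ for every Tomita correspondence over a $\sigma$-finite von Neumann algebra and every local compatible braided twist with $\norm{\T}<1$. We attach to $\H$ a dimension function $D$ with values in $[0,\infty]$, which is affiliated with $\Z(M)$ and equals $\Tr\U_{-i}$ if $M=\IC$. It turns out that there are exactly two sources of central elements outside $\Z_\H$. One is the largest projection $p_1\in\Z_\H$ on which $\H$ is an invertible correspondence. This is the analog of a one-dimensional one-particle space. The other is the projection $e$ onto the joint kernel of the field operators. Our main result (Theorem \ref{thm:center}) states that
\begin{equation*}
\Z(\Gamma)(1-p_1)=\bigl(\Z(M)e\oplus\Z_\H(1-e)\bigr)(1-p_1),\qquad E(e)=(1-D)_+,
\end{equation*}
where $E$ is the expectation onto $M$, and it gives generators of $\Z(\Gamma)p_1$. For $\H\neq0$ it follows that
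\begin{equation*}
\Gamma\text{ is a factor}\iff \Z_\H=\IC1,\quad D\geq1\quad\text{and}\quad D\neq1.
\end{equation*}
If $M$ is a factor, this just means that $\H$ is not invertible. To our knowledge, these statements are new even for $\T=0$. For $\T=0$ and finite graphs, the formula for $E(e)$ describes the atoms found by Hartglass and Nelson \cite{HN18}.

The operator-valued setting also pays off in the scalar-valued case. Applying the main result to the continuous core, we remove the assumption of finite dimension from Yang's factoriality theorem and type classification (Theorem \ref{thm:scalar}).

The proof has two parts. Where $D=\infty$, we compare the left and right action of quadratic Wick polynomials on a central vector, in the spirit of \cite{BKS97,Sni04}. A factor $(1+\T)^{-1}$ cancels the terms that the modular operator would make uncontrollable. Where $D<\infty$, we construct an operator-valued version of the dual systems of \cite{MS23,KSW23}, with a series of the same shape as the one for the conjugate variables in \cite{Yan23}. The known routes from such systems to factoriality, which go back to Dabrowski \cite{Dab10}, need two independent variables, and an irreducible correspondence does not provide them. We use instead an analog of the cup element of planar algebras \cite{JSW10,Bro12} together with Kato's method of positive commutators \cite{Kat68}.

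Some assumption on the twist is necessary, since the tensor flip can produce an abelian algebra. The first part of the proof covers all strict twists, but we leave the case of strict twists of norm one open where $D<\infty$.

\subsection*{Outline of the article}
Section \ref{sec:prelim} fixes notation and recalls what we need from \cite{KW24}. In Section \ref{sec:dim} we introduce the dimension function, and in Section \ref{sec:infinite} we treat the part where it is infinite. In Section \ref{sec:dual} we construct the dual operator, which we apply to the cup operator in Section \ref{sec:cup}. The main result is proved in Section \ref{sec:center}. Finally, Section \ref{sec:appl} deals with weights, crossed products and the type classification.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tomita Correspondences}

Until the end of Section \ref{sec:center}, $M$ is a von Neumann algebra with a faithful normal state $\phi$, represented by $\Omega\in L^2_+(M)$. Lemma \ref{lem:weights} reduces the case of weights on $\sigma$-finite algebras to this one. Inner products are linear in the second argument, and $\otimes$ is the relative tensor product with respect to $\phi$. We write $\ell(\xi)=\xi\otimes\cdot$ for left bounded $\xi$ and $r(\eta)=\cdot\otimes\eta$ for right bounded $\eta$.

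The left and right support of a correspondence are the central support projections of the two actions. Recall that $\K\otimes\K'=0$ if and only if the right support of $\K$ is orthogonal to the left support of $\K'$. If the latter dominates the former, then $A\mapsto A\otimes1$ is injective on the algebra $\operatorname{End}(\K_M)$ of bounded right module maps.

A \emph{Tomita correspondence} \cite{Wir22} is a correspondence $\K$ from $M$ to itself with an anti-unitary involution $\J$ and a strongly continuous unitary group $(\U_t)$ commuting with $\J$ such that
\begin{equation*}
\J(m\xi n)=n^*(\J\xi)m^*,\qquad\U_t(m\xi n)=\sigma^\phi_t(m)(\U_t\xi)\sigma^\phi_t(n).
\end{equation*}
The space $\K_0$ of all entire vectors $\xi$ for which every $\U_z\xi$ is left and right bounded is dense \cite[Proposition 2.6]{KW24}. The closed operators $S=\J\U_{-i/2}$ and $F=\J\U_{i/2}$ restrict to involutions of $\K_0$ and satisfy $\langle S\xi,\eta\rangle=\langle F\eta,\xi\rangle$.

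By a \emph{morphism} we mean a bounded bimodule map that intertwines the unitary groups. Morphisms preserve the subspaces $\K_0$. If $A$ is a morphism, so is $\bar A=\J A\J$, and $SA=\bar AS$, $FA=\bar AF$ on $\K_0$. We call $\chi\in\K$ \emph{invariant} if $\chi=X\Omega$ for a morphism $X\colon L^2(M)\to\K$. In this case $\chi\in\K_0$, and we put $\abs{\chi}=(X^*X)^{1/2}\in\Z(M)$. Invariant vectors satisfy $\abs{\J\chi}=\abs{\chi}$ and $\abs{\chi\otimes\chi'}=\abs{\chi}\abs{\chi'}$.

We fix a Tomita correspondence $(\H,\J,(\U_t))$. Its tensor powers are Tomita correspondences, whose structure maps we denote by the same letters. Note that $\J$, $S$ and $F$ reverse the order of the tensor factors.

\subsection{Operator-Valued Twisted Araki--Woods Algebras}

A \emph{compatible braided twist} is a self-adjoint contractive morphism $\T$ of $\H\otimes\H$ that commutes with $\J$ and satisfies $\T_1\T_2\T_1=\T_2\T_1\T_2$, where $\T_k$ acts on the factors $k$ and $k+1$. On $\H^{\otimes n}$ let
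\begin{equation*}
R_n=1+\T_1+\dots+\T_1\cdots\T_{n-1},\qquad\tilde R_n=1+\T_{n-1}+\dots+\T_{n-1}\cdots\T_1,
\end{equation*}
and $P_1=1$, $P_n=(1\otimes P_{n-1})R_n=(P_{n-1}\otimes1)\tilde R_n$. We always assume that $\T$ is \emph{strict}, that is, the positive operators $P_n$ are invertible. The twisted Fock bimodule $\F$ is the direct sum of $L^2(M)$ and the spaces $\H^{\otimes n}$ with inner products $\langle\,\cdot\,,P_n\,\cdot\,\rangle$. Let $\Pi_n$ be the projection onto the summand of degree $n$. For $\xi,\eta\in\H_0$, the left and right field operators act in degree $n$ by
\begin{equation*}
s(\xi)=\ell(\xi)+\ell(S\xi)^*R_n,\qquad d(\eta)=r(\eta)+r(F\eta)^*\tilde R_n.
\end{equation*}
The same formulas define essentially self-adjoint operators if $\xi=S\xi$ is left bounded and $\eta=F\eta$ is right bounded. We assume that $\T$ is \emph{local}, which means that the closures of these $s(\xi)$ commute strongly with those of these $d(\eta)$. The former, together with the left action of $M$, generate the von Neumann algebra $\Gamma=\Gamma_\T(\H,\J,(\U_t))$.

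\begin{theorem}[{\cite[Lemmas 5.1, 5.6, 7.5, Proposition 5.15, Theorem 5.18]{KW24}}]\label{thm:known}\
\begin{enumerate}[(a)]
\item The vector $\Omega$ is cyclic and separating for $\Gamma$, and compression to $L^2(M)$ is a faithful normal conditional expectation $E\colon\Gamma\to M$. The modular conjugation $J$ and the modular group of $\Omega$ act on $\H^{\otimes n}$ as $\J$ and $(\U_t)$, and $Js(\xi)J=d(\J\xi)$.
\item If $\norm{\T}<1$, then strictness is automatic, and the canonical maps $j_l\colon\H\otimes\F\to\F$ and $j_r\colon\F\otimes\H\to\F$ are bounded and bounded below, with range $\F\ominus L^2(M)$.
\end{enumerate}
\end{theorem}

Part (b) rests on estimates from \cite{BS94,Boz98}. The adjoints $j_l^*$ and $j_r^*$ act in degree $n$ as $R_n$ and $\tilde R_n$.

We record some consequences. For $\xi,\eta\in\H_0$, the degree-preserving part of $[s(\xi),d(\eta)]=0$ is the crossing relation
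\begin{equation}\label{eq:crossing}
\ell(S\xi)^*\T_1\cdots\T_n\,r(\eta)=r(F\eta)^*\T_n\cdots\T_1\,\ell(\xi)\quad\text{on }\H^{\otimes n},\ n\geq0.
\end{equation}
Since $cs(\xi)=s(c\xi)$ and $s(\xi)c=s(\xi c)$ for $c\in\Z(M)$, we have $M\cap\Z(\Gamma)=\Z_\H$. Conjugation by $\sum_n(-1)^n\Pi_n$ preserves $\Gamma$, so that every central element is the sum of an even and an odd one. If $N\subset\Gamma$ is a possibly non-unital von Neumann subalgebra that is invariant under the modular group, then Takesaki's theorem on conditional expectations \cite[Theorem IX.4.2]{Tak03} gives
\begin{equation}\label{eq:takesaki}
y\in\Gamma,\ y\Omega\in\overline{N\Omega}\implies y\in N.
\end{equation}
In particular, if $\norm{\T}<1$, the $*$-algebra $\mathcal P$ generated by $M$ and $s(\H_0)$ is strongly dense in $\Gamma$.

\section{The Dimension Function}\label{sec:dim}

In this section we define the dimension function and use it to recognize invertible correspondences. The twist plays no role here.

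\begin{definition}
A projection $A$ on $\H$ is \emph{summable} if it is a morphism and there is an invariant vector $\upsilon_A\in\H\otimes\H$ such that $\ell(\xi)^*\upsilon_A=SA\xi$ for all $\xi\in\H_0$. We write $\cp_A\colon L^2(M)\to\H\otimes\H$ for the morphism with $\cp_A\Omega=\upsilon_A$ and $D_A=\abs{\upsilon_A}^2$.
\end{definition}

The defining property determines $\upsilon_A$, and it is equivalent to $r(\eta)^*\upsilon_A=F\bar A\eta$ for all $\eta\in\H_0$. It follows that $\upsilon_A=\J\upsilon_A\in A\H\otimes\bar A\H$ and
\begin{equation}\label{eq:cap}
\cp_A^*(\xi\otimes\eta)=\ell(SA\xi)^*\eta=r(F\bar A\eta)^*\xi,\qquad\xi,\eta\in\H_0.
\end{equation}
If $(A_i)$ is an orthogonal family of summable projections and $\sum_iD_{A_i}$ is bounded, then $\sum_iA_i$ is summable, with vector $\sum_i\upsilon_{A_i}$. We let central projections $c$ of $M$ act on $\H$ from the left. If $A$ is summable, so is $cA$, and $\upsilon_{cA}=c\upsilon_A$. Hence the summable projections in $\Z(M)$ are upward directed, and the following definition is consistent. We view $\Z(M)$ as an algebra of measurable functions.

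\begin{definition}
Let $1-p_\infty$ be the supremum of the summable projections in $\Z(M)$. The \emph{dimension function} $D$ is given by $Dp=D_p$ for summable $p\in\Z(M)$ and $D=\infty$ on $p_\infty$.
\end{definition}

\begin{example}
Let $\xi_1,\dots,\xi_k\in\dom(S)$ be such that $\xi_i$ and $S\xi_i$ are left bounded and $\sum_i\ell(\xi_i)\ell(\xi_i)^*\leq1$. Since $\ell(\xi_i)^*\cp_p=\ell(S\xi_i)p$ for summable $p\in\Z(M)$, we get
\begin{equation}\label{eq:lower}
D\geq\sum_i\ell(S\xi_i)^*\ell(S\xi_i).
\end{equation}
If $M=\IC$, then $D=\Tr\U_{-i}=\frac12\Tr(\U_{-i}+\U_i)\geq\dim\H$. If this number is finite, then $\upsilon_1=\sum_i\xi_i\otimes S\xi_i$ for any orthonormal basis $(\xi_i)$.
\end{example}

The next lemma shows that invariant vectors produce summable projections.

\begin{lemma}\label{lem:summable}
Let $\K=\H^{\otimes n}$ and let $\chi\in\H\otimes\K$ be invariant.
\begin{enumerate}[(a)]
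\item The operator $Z_\chi\colon\H_0\to\K$, $\xi\mapsto\ell(S\xi)^*\chi$ is closable, and $Z_\chi^*\kappa=Fr(\kappa)^*\chi$ for $\kappa\in\K_0$.
\item If a projection $B$ on $\H$ is a morphism and dominates no non-zero summable projection, then $(B\otimes1)\chi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\U_tr(\kappa)^*\chi=r(\U_t\kappa)^*\chi$, the vector $r(\kappa)^*\chi$ is entire, and
\begin{equation*}
\langle\kappa,Z_\chi\xi\rangle=\langle S\xi,r(\kappa)^*\chi\rangle=\langle Fr(\kappa)^*\chi,\xi\rangle.
\end{equation*}
(b) Replace $\chi$ by $(B\otimes1)\chi$, so that $Z_\chi=Z_\chi\bar B$. If $m,m'\in M$ are entire for $\sigma^\phi$, then
\begin{equation*}
\ell(S(m\xi m'))=\sigma^\phi_{-i/2}(m')^*\ell(S\xi)m^*,\qquad\sigma^\phi_{-i/2}(m')\chi=\chi m',
\end{equation*}
and therefore $Z_\chi(m\xi m')=m(Z_\chi\xi)m'$. Thus the closure $Z=V\abs{Z}$ of $Z_\chi$ intertwines both actions of $M$, and it clearly intertwines the unitary groups. For $\epsilon>0$, the operators $A=1_{[\epsilon,\infty)}(\abs{Z})\leq\bar B$ and $Y=\abs{Z}^{-1}AV^*$ are morphisms, and $\ell(S\xi)^*(1\otimes Y)\chi=YZ\xi=A\xi$. This says that $\bar A\leq B$ is summable, so $A=0$. Hence $Z=0$ and $\chi=0$.
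\end{proof}

For a projection $c\in\Z_\H$, we say that $c\H$ is \emph{invertible} if $Mc$ acts faithfully on $c\H$ from the left and $\operatorname{End}(c\H_M)=Mc$. Let $p_1$ be the largest projection with this property. The left and right action on $p_1\H$ are mutual commutants and are exchanged by $\J$. Hence there is an involutive automorphism $\alpha$ of $\Z(M)p_1$ such that $c\xi=\xi\alpha(c)$ for $\xi\in\H$.

\begin{lemma}\label{lem:invertible}\
\begin{enumerate}[(a)]
\item Let $f\in\Z(M)$ be summable and $D>0$ on $f$. If $\H\otimes\H f=\cran\cp_f$, then $f\leq p_1$.
\item The summable projections $c\leq p_1$ in $\Z_\H$ increase to $p_1$. For each of them, $\cp_c$ maps $L^2(M)c$ bijectively onto $\H\otimes\H c$, and
\begin{equation}\label{eq:invertible}
\upsilon_c\otimes\xi=D\xi\otimes\upsilon_c,\qquad D\xi D=\xi\qquad\text{for }\xi\in c\H.
\end{equation}
\item If $\H\neq0$ and $D$ is constant, then $D\geq1$, with equality if and only if $p_1=1$.
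\end{enumerate}
\end{lemma}

To verify the hypothesis of (a), we will use the following implication for summable $p\in\Z(M)$ and $\theta\in\H\otimes\H p$. It is obtained by applying $1\otimes\cp_p^*$.
\begin{equation}\label{eq:commuting}
\upsilon_p\otimes\theta=\theta\otimes\upsilon_p\implies\theta D_p=\cp_p\cp_p^*\theta.
\end{equation}

\begin{proof}
(a) We may assume that $D$ is bounded below on $f$. Then $\H\otimes\H f$ is isomorphic to $L^2(M)f$. It is invariant under $\J$ and thus equal to $f\H\otimes\H$. Let $g$ be the right support of $f\H$, which is the left support of $\H f$. From $(1-f)\H\otimes\H f=0$ we get $(1-f)\H g=0$. Hence $f\H=\H g$, $g\H=\H f$ and $f\vee g\in\Z_\H$.

If $A\in\operatorname{End}(f\H_M)$, then $A\otimes1$ is a right module map on $f\H\otimes\H\cong L^2(M)f$, so it is the left multiplication by some $m\in Mf$. It follows that $A=m$. Thus the faithful actions of $Mf$ and $Mg$ on $f\H$ are mutual commutants, and applying $\J$ gives the corresponding statement for $g\H$. Both subspaces reduce all right module maps, so $(f\vee g)\H$ is invertible.

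(b) We may assume $p_1=1$. As $\J$ identifies the invertible correspondence $\H$ with its conjugate, there is a unitary bimodule map $X\colon L^2(M)\to\H\otimes\H$. Write $\U_tX\Delta_\phi^{-it}=Xw_t$ and $\J XJ_\phi=Xv$ with a unitary group $(w_t)$ and a unitary $v$ in $\Z(M)$. Since $\J$ commutes with $\U_t$, we have $vw_t^*=w_tv$ and hence $w_{2t}=1$. So $X$ is a morphism.

All bimodule maps on $\H$ belong to $\Z(M)$. Lemma \ref{lem:summable} with $B=p_\infty$ and $\chi=X\Omega$ therefore gives $p_\infty=0$, and the projections $f\alpha(f)\in\Z_\H$ with $f$ summable increase to $1$. Moreover, $D>0$, because $\upsilon_f=0$ forces $f\H=0$. Let $c\in\Z_\H$ be summable. As $\cp_c\in X\Z(M)$, we have $\cp_c\cp_c^*=Dc$. By \eqref{eq:cap},
\begin{equation}\label{eq:zigzag}
(\cp_c^*\otimes1)(\xi\otimes\upsilon_c)=\xi=(1\otimes\cp_c^*)(\upsilon_c\otimes\xi),\qquad\xi\in c\H.
\end{equation}
Applying $\cp_c\otimes1$ to the left equality gives the first identity in \eqref{eq:invertible}, and applying $1\otimes\cp_c^*$ to that identity gives the second. In particular, $D$ is bounded below on $c$, which proves bijectivity.

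(c) If $D=\infty$, then $p_1=0$ by (b). Otherwise \eqref{eq:zigzag} holds with $c=1$ by \eqref{eq:cap}. So $\upsilon_1\otimes\xi$ and $\xi\otimes\upsilon_1$ have inner product $\norm{\xi}^2$, while both have norm $D^{1/2}\norm{\xi}$. Hence $D\geq1$. If $D=1$, the two vectors coincide, and $p_1=1$ follows from \eqref{eq:commuting} and (a). The converse follows from \eqref{eq:invertible}.
\end{proof}

\section{Central Elements in Infinite Dimension}\label{sec:infinite}

In this section we show that central elements belong to the base algebra where $D=\infty$. Only finitely many degrees are involved at a time, and so it suffices that $\T$ is strict. Norms and adjoints on $\H^{\otimes n}$ refer to the untwisted inner product.

Let $z\in\Z(\Gamma)$ be self-adjoint. It commutes with $J$, with the modular group and with both actions of $M$. Hence the blocks $\Pi_mz\Pi_n$ are morphisms, and $\zeta_n=\Pi_nz\Omega$ is an invariant vector fixed by $\J$. For $n\geq2$ we consider the invariant vectors
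\begin{equation*}
\chi_0=(1+\T_1)\zeta_n,\qquad\chi_1=R_{n+2}\zeta_{n+2},\qquad\chi_2=(1+\T_1)^{-1}(1\otimes R_{n+3})R_{n+4}\zeta_{n+4}.
\end{equation*}

\begin{lemma}\label{lem:quadratic}
The operator $Z=Z_{\chi_1}$ extends to a morphism. For $\theta\in(\H\otimes\H)_0$ let $\theta'=(1+\T)^{-1}\theta$ and $\Lambda(\theta)=(1\otimes Z)\theta+\ell(S\theta)^*\chi_2$. Then
\begin{equation}\label{eq:quadratic}
\theta\otimes\zeta_n=\chi_0\otimes\theta'+(1+\T_1)\bigl(\J\Lambda(\J\theta)-\Lambda(\theta)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The element $z$ commutes with the field operators in the sense of forms on vectors of finite degree. For $\xi\in\H_0$ and $k\geq0$ this gives
\begin{equation}\label{eq:linear}
\Pi_{k+1}z\xi=\xi\otimes\zeta_k+\ell(S\xi)^*R_{k+2}\zeta_{k+2}.
\end{equation}
Taking $k=n$ shows that $Z$ is bounded. We claim that
\begin{equation}\label{eq:wick}
\Pi_{n+2}z\theta'=\theta'\otimes\zeta_n+\Lambda(\theta).
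\end{equation}
After pairing with $\kappa\in(\H^{\otimes(n+2)})_0$, both sides are continuous in $\theta$, because $\langle\kappa,\ell(S\theta)^*\chi_2\rangle=\langle Fr(\kappa)^*\chi_2,\theta\rangle$. So we may assume $\theta'=\xi_1\otimes\xi_2$ with $\xi_1,\xi_2\in\H_0$. Then $\theta'=(s(\xi_1)s(\xi_2)-\ell(S\xi_1)^*\ell(\xi_2))\Omega$. Using $R_{k+1}=1+\T_1(1\otimes R_k)$, we obtain
\begin{equation*}
\Pi_{n+2}z\theta'=\theta'\otimes\zeta_n+\xi_1\otimes Z\xi_2+\ell(S\xi_1)^*\T_1(\xi_2\otimes\chi_1)+\ell(S\theta')^*(1+\T_1)\chi_2.
\end{equation*}
The last term is $\ell(S\theta)^*\chi_2$. To identify the third, let $\kappa\in(\H^{\otimes(n+1)})_0$. By Lemma \ref{lem:summable}, the vector $\eta=r(\kappa)^*\chi_1=FZ^*\kappa$ lies in $\H_0$, and \eqref{eq:crossing} yields
\begin{equation*}
r(\kappa)^*\ell(S\xi_1)^*\T_1(\xi_2\otimes\chi_1)=\ell(S\xi_1)^*\T(\xi_2\otimes\eta)=r(Z^*\kappa)^*\T\theta'=r(\kappa)^*(1\otimes Z)\T\theta'.
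\end{equation*}
Thus the two middle terms add up to $(1\otimes Z)\theta$, which proves \eqref{eq:wick}. Conjugation by $\J$ gives $\Pi_{n+2}z\theta'=\zeta_n\otimes\theta'+\J\Lambda(\J\theta)$. It remains to equate the two expressions and apply $1+\T_1$.
\end{proof}

\begin{theorem}\label{thm:infinite}
For every local compatible braided strict twist, $\Z(\Gamma)p_\infty\subset\Z(M)$. In particular, $\Z(\Gamma)=\Z_\H$ if $D=\infty$.
\end{theorem}
\begin{proof}
Let $z$ and $n\geq2$ be as above and $c=\supp\abs{\zeta_n}$. Choose a maximal orthogonal family $(A_i)$ of non-zero summable projections and let $B=1-\sum_iA_i$.

By Lemma \ref{lem:summable}, $(B\otimes1)\chi_j=0$ for $j=0,1,2$. Hence $\Lambda$ vanishes on the $\J$-invariant space spanned by $B\H_0\otimes\bar B\H_0$. Applying $B\otimes1$ to \eqref{eq:quadratic} shows $\theta\otimes\zeta_n=0$ on this space. So the tensor product of $cB\H$ with its conjugate vanishes, that is, $cB=0$.

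Now let $A$ be summable and $\theta=\upsilon_A$. Then $\J\theta=S\theta=\theta$. Since $\ell(\xi)^*(1\otimes Z)\upsilon_A=ZSA\xi=\ell(A\xi)^*\chi_1$, we have
\begin{equation*}
\Lambda(\upsilon_A)=(A\otimes1)\chi_1+(\cp_A^*\otimes1)(A\otimes1)\chi_2.
\end{equation*}
Apply $A\otimes1$ to \eqref{eq:quadratic} and take absolute values. As $\cp_A\cp_A^*\leq D_A$, this gives
\begin{equation*}
D_A\abs{\zeta_n}^2\leq C(1+D_A)\sum_{j=0}^2\abs{(A\otimes1)\chi_j}^2
\end{equation*}
with a constant $C$ that depends only on $\norm{(1+\T)^{-1}}$. Consequently,
\begin{equation*}
\abs{\zeta_n}^2\sum_i\frac{D_{A_i}}{1+D_{A_i}}\leq C\sum_{j=0}^2\abs{\chi_j}^2.
\end{equation*}
Therefore $\sum_iD_{A_i}$ is finite almost everywhere on $c$. Together with $cB=0$, this shows that $c$ is a supremum of summable central projections. Thus $\zeta_np_\infty=0$ for all $n\geq2$.

The same conclusion applies to $z^2$. By \eqref{eq:linear} we get $0=\Pi_2z^2p_\infty\Omega=\zeta_1\otimes\zeta_1p_\infty$, and so $\zeta_1p_\infty=0$. Hence $zp_\infty=E(z)p_\infty$.
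\end{proof}

\section{A Dual Operator}\label{sec:dual}

From now on we assume $\norm{\T}<1$. In this section we construct an operator whose commutators with the field operators factor through $L^2(M)$. All contractions are carried out at the right end of a tensor. For this reason we need a bound on $D$ only on the right support, and no assumption elsewhere.

Fix a summable projection $p\in\Z(M)$ and let $\F_{(m)}=(\F\otimes\H^{\otimes m})p$. Iterating $j_r$ identifies $\F_{(m)}$ with the part of $\F p$ of degree at least $m$. Let $\iota_m\colon\F p\to\F_{(m)}$ be the inverse of this identification, extended by zero in lower degrees. Then $\norm{\iota_m}\leq\norm{j_r^{-1}}^m$. For $m\geq0$ define $C_m$ on $\H^{\otimes n}p$ by
\begin{equation}\label{eq:Cm}
C_m=\sum_{k=m}^{n-2}(1\otimes\cp_p^*)\,\T_{n-2}\T_{n-3}\cdots\T_{n-k-1},
\end{equation}
where the product has $k$ factors and empty sums are zero. In the above identification,
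\begin{equation}\label{eq:Cm_factor}
C_m=(1_\F\otimes\gamma_m)(j_r^*\otimes1)\colon\F_{(m+1)}\to\F_{(m)},
\end{equation}
where $\gamma_m=(1\otimes\cp_p^*)\T_m\cdots\T_1$ acts on $\H^{\otimes(m+2)}$. Between these spaces, $C_m$ has norm at most $\norm{j_r}\norm{\cp_p}\norm{\T}^m$. Let $\nabla_m=\iota_1C_1\cdots C_m$ and $\nabla_0=\iota_1$. Factoring $\nabla_m$ through $\F_{(m+1)},\dots,\F_{(1)}$, we see that
\begin{equation*}
\norm{\nabla_m}\leq\norm{j_r^{-1}}^{m+1}(\norm{j_r}\norm{\cp_p})^m\norm{\T}^{m(m+1)/2}.
\end{equation*}
Hence $\nabla=\sum_{m\geq0}(-1)^m\nabla_m$ is a bounded bimodule map from $\F p$ to $\F\otimes\H p$.

\begin{proposition}\label{prop:dual}
If $\xi\in\H_0$, then $\nabla s(\xi)-(s(\xi)\otimes1)\nabla=\iota_1\ell(\xi)\Pi_0$.
\end{proposition}
\begin{proof}
We compute degree by degree and write $\ell=\ell(\xi)$. Let $\tau_i=\ell(S\xi)^*\T_1\cdots\T_{n-i-1}$ in degree $n>i$ and $\tau_i=0$ in degree $n\leq i$, and let $a_m=\sum_{i\geq m}\tau_i$. Then $s(\xi)=\ell+a_0$, and $a_m$ corresponds to $a_0\otimes1$ on $\F_{(m)}$.

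\emph{Step 1:} We establish three relations.
\begin{enumerate}[(i)]
\item $[C_m,\ell]$ equals $\tau_0$ in degree $n>m$ and vanishes in degree $n\leq m$.
\item $a_mC_m=C_ma_{m+1}$.
\item $\tau_iC_{m+1}=C_m\tau_{i+1}$ for $0\leq i\leq m$.
\end{enumerate}
In (i), the only summand that does not cancel is $(1\otimes\cp_p^*)\T_{n-1}\cdots\T_1\ell$, which occurs if $n>m$. It equals $\tau_0$ by \eqref{eq:cap} and \eqref{eq:crossing}. Relation (ii) follows from \eqref{eq:Cm_factor} and $j_r^*a_0=(a_0\otimes1)j_r^*$, which holds because $j_r$ intertwines the left creation operators.

For (iii), consider degree $n$ and $m\leq k\leq n-3$. The summand $k+1$ of \eqref{eq:Cm} on the left side and the summand $k$ on the right side are the compositions of $\ell(S\xi)^*(1\otimes\cp_p^*)$ with
\begin{equation*}
(\T_1\cdots\T_{n-i-3})(\T_{n-2}\cdots\T_{n-k-2})\quad\text{and}\quad(\T_{n-2}\cdots\T_{n-k-1})(\T_1\cdots\T_{n-i-2}),
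\end{equation*}
respectively. Both are reduced words for the permutation that moves position $n-i-1$ to $1$, moves position $n-k-2$ to $n-1$ and keeps the order of the others. They agree by the Yang--Baxter equation.

\emph{Step 2:} We compute the commutators. By (ii), for $m\geq1$,
\begin{equation*}
\nabla_{m-1}a_0-(a_0\otimes1)\nabla_{m-1}=\nabla_{m-1}(a_0-a_m)=\nabla_{m-1}(\tau_0+\dots+\tau_{m-1}).
\end{equation*}
The operator $C_j$ takes values in degree at least $j$, and $\nabla_{m-1}\tau_0$ vanishes in degree less than $2m$. So the low-degree case of (i) makes no difference in the following sum, and repeated use of (iii) gives
\begin{equation*}
\nabla_m\ell-(\ell\otimes1)\nabla_m=\sum_{j=1}^m\iota_1C_1\cdots C_{j-1}\tau_0C_{j+1}\cdots C_m=\nabla_{m-1}\sum_{j=1}^m\tau_{m-j}.
\end{equation*}
These terms cancel in pairs in the alternating series. What remains is $\nabla_0\ell-(\ell\otimes1)\nabla_0=\iota_1\ell\Pi_0$.
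\end{proof}

By \eqref{eq:cap}, the bounded bimodule map $\Sigma_r=j_r+C_0\colon\F\otimes\H p\to\F p$ sends $u\otimes\eta$ to $d(\eta)u$ for $\eta\in\H_0p$. Locality implies $\Sigma_r(s(\xi)\otimes1)=s(\xi)\Sigma_r$, and we arrive at the following result.

\begin{corollary}\label{cor:Q}
The operator $Q=\Sigma_r\nabla$ is a bounded bimodule map on $\F p$ that preserves the parity of the degree and satisfies $[Q,s(\xi)]=s(\xi)\Pi_0$ for all $\xi\in\H_0$.
\end{corollary}

\section{The Cup Operator}\label{sec:cup}

In this section we study the analog of the sum of the squares of the field operators. We keep the summable projection $p\in\Z(M)$ and the notation of Section \ref{sec:dual}.

\subsection{The Joint Kernel of the Field Operators}

Let $e$ be the projection onto $\bigcap_{\xi\in\H_0}\ker s(\xi)$. This subspace is invariant under $\Gamma'$, $\mathcal P$ and the parity operator, so $e$ is an even central projection. From $\mathcal Pe=Me$ we get $\Gamma e=Me$.

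By \eqref{eq:cap}, the bounded bimodule map
\begin{equation*}
\Sigma=j_l+(\cp_p^*\otimes1)(1\otimes j_l^*)\colon p\H\otimes\F\to\F
\end{equation*}
sends $\xi\otimes u$ to $s(\xi)u$ for $\xi\in p\H_0$. It satisfies $\Sigma(1\otimes y')=y'\Sigma$ for $y'\in\Gamma'$. Hence the \emph{cup operator} $x=x_p=\Sigma\Sigma^*$ belongs to $M'\cap\Gamma$, and its support is $p(1-e)$. Moreover,
\begin{equation}\label{eq:x}
\Sigma^*\Omega=\upsilon_p,\qquad x\Omega=\upsilon_p+D_p\Omega,\qquad\Sigma(1\otimes\Pi_0)\Sigma^*=p\Pi_1,
\end{equation}
and $\Pi_{n+2}xu=\upsilon_p\otimes u$ for $u\in\H^{\otimes n}$. In particular, $x$ is even and fixed by the modular group. We write $x'=JxJ$ and note that $x'\Pi_0=x\Pi_0$.

\begin{proposition}\label{prop:kernel}
We have $E(e)=(1-D)_+$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:infinite}, $ep_\infty$ lies in $\Z(M)$. It annihilates $\H$, so it is summable and therefore zero. It remains to prove the formula on an arbitrary summable $p$.

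Let $g=p(x+\epsilon)^{-1}$ with $\epsilon>0$. Since $x\geq p\Pi_1$ by \eqref{eq:x}, we have $\Pi_1g\Pi_1\leq1$. As $g\Omega=JgJ\Omega$, it follows that
\begin{equation*}
\langle\Omega,gx\Omega\rangle=\langle\Sigma^*\Omega,(1\otimes JgJ)\Sigma^*\Omega\rangle\leq\norm{\upsilon_p}^2=\phi(Dp).
\end{equation*}
Letting $\epsilon\to0$ and varying $p$, we obtain $E(1-e)\leq D$.

Now let $c=E(e)p\in\Z(M)$ and $w=\nabla(ep\Omega)$. Proposition \ref{prop:dual} gives
\begin{equation}\label{eq:w}
(s(\xi)\otimes1)w=-\Omega\otimes\xi c,\qquad\xi\in\H_0.
\end{equation}
Let $w_1=(\Pi_1\otimes1)w\in\H\otimes\H$. Applying $\Pi_0\otimes1$ to \eqref{eq:w} yields $\ell(S\xi)^*w_1=-\xi c$, that is, $w_1=-\upsilon_pc$. Thus $\Pi_0\Sigma_rw=\cp_p^*w_1=-Dc\Omega$. On the other hand, applying $\Sigma_r$ to \eqref{eq:w} shows $\Sigma_rw+c\Omega\in e\F$. Since $ed(\eta)=0$ for $\eta\in\H_0$, we have $e\Sigma_r=0$, and so $\Sigma_rw=-(1-e)c\Omega$. Comparing the components of degree zero gives $Dc=E(1-e)c$.

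Hence $E(e)=1-D$ where $E(e)>0$, while $D\geq1$ where $E(e)=0$.
\end{proof}

\subsection{A Positive Commutator Argument}

All operators are now considered on $\F p$. Since $\Sigma\ell(\xi)=s(\xi)$ and $\ell(\xi)^*\Sigma^*=s(S\xi)$ for $\xi\in p\H_0$, Corollary \ref{cor:Q} gives
\begin{equation*}
Q\Sigma-\Sigma(1\otimes Q)=\Sigma(1\otimes\Pi_0),\qquad(1\otimes Q)\Sigma^*-\Sigma^*Q=\Sigma^*\Pi_0,
\end{equation*}
and therefore
\begin{equation}\label{eq:Qx}
[Q,x]=x\Pi_0+p\Pi_1.
\end{equation}
Let $N\subset p\Gamma p$ be the von Neumann algebra generated by $Mp$ and $x$. It is invariant under the modular group, and $x$ and $ep$ lie in its center. Put $V_0=\Pi_0x$ and $V_1=p\Pi_1$, and let $\R_j$ be the smallest closed $x$-invariant subspace containing the range of $V_j^*$. Thus $\R_0=\overline{N(1-e)\Omega}$ consists of even vectors, and $\R_1$, which is generated by $p\H p$, consists of odd vectors.

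\begin{proposition}\label{prop:kato}
If $z\in\Gamma$ commutes with $x$, then $z$ leaves $\R_0\oplus\R_1$ invariant.
\end{proposition}
\begin{proof}
For a bounded operator $B$ write $B_t=e^{-itx}Be^{itx}$, so that $\frac{d}{dt}B_t=i[B,x]_t$.

\emph{Step 1:} We construct two asymptotic operators. Let $B=Qx'$. By \eqref{eq:Qx},
\begin{equation*}
[B,x]=V_0^*V_0+V_1^*V_1x'.
\end{equation*}
The restriction of $B$ to the even vectors and the restriction of $Q$ to the odd vectors have the positive commutators $V_0^*V_0$ and $V_1^*V_1$ with $x$. Integration in $t$ gives
\begin{equation}\label{eq:smooth}
\int_\IR\norm{V_je^{itx}u}^2\,dt\leq C\norm{u}^2,\qquad u\in\F p,\ j=0,1.
\end{equation}
So $G_j=\int_\IR(V_j^*V_j)_t\,dt$ is a bounded positive operator with kernel $\R_j^\perp$. By \eqref{eq:smooth} and the Cauchy--Schwarz inequality,
\begin{equation*}
\norm{(B_t-B_s)u}^2\leq2C\int_s^t\bigl(\norm{V_0e^{i\tau x}u}^2+\norm{V_1e^{i\tau x}x'u}^2\bigr)\,d\tau
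\end{equation*}
for $s<t$, and there is an analogous bound for the adjoints. Hence $B_t$ has strong$^*$ limits $B_\pm$ as $t\to\pm\infty$, and $B_+-B_-=iG$ with $G=G_0+G_1x'$. The integrands in \eqref{eq:smooth} are Lipschitz continuous, so that also $V_je^{itx}\to0$ strongly as $\abs{t}\to\infty$.

\emph{Step 2:} Let $\W$ be the closed subspace of all $u\in\F p$ such that $\Pi_0be^{itx}u\to0$ as $\abs{t}\to\infty$ for all $b\in\Gamma$. We show that $G\W$ is dense in $\R_0\oplus\R_1$.

The space $\W$ is invariant under $x$. It is invariant under $x'$ because $\Pi_0bx'=\Pi_0xb$. From $e^{itx}\Omega=Je^{-itx}\Omega$ we get
\begin{equation*}
\Pi_0be^{itx}Jy\Omega=J\Pi_0ye^{-itx}Jb\Omega,\qquad b,y\in\Gamma.
\end{equation*}
If $y=mx$ with $m\in M$, then $\Pi_0yv=mV_0(vp)$ for $v\in\F$. If $y=s(\xi)$ with $\xi\in p\H_0p$, then $\Pi_0yv=\ell(S\xi)^*V_1(vp)$. In both cases $Jy\Omega\in\W$ by Step 1. Thus $\W$ contains $xL^2(M)$ and $p\H p$, and hence $\R_0$ and $\R_1$.

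Now $G\R_0=G_0\R_0$ is dense in $\R_0$. Let $u\in\R_1$. Then $eu=0$, and the kernel of $x'$ on $\F p$ is $e\F p$. So the odd vectors $u_\epsilon=(x'+\epsilon)^{-1}u\in\W$ satisfy $Gu_\epsilon\to G_1u$ as $\epsilon\to0$. Since $G_1\R_1$ is dense in $\R_1$, the claim follows.

\emph{Step 3:} We show that $[B_\pm,z]u=0$ for $u\in\W$. If $y\in\mathcal P$, then by Corollary \ref{cor:Q} the commutator $[B,y]$ is a finite sum of operators $a\Pi_0bx'$ with $a,b\in\mathcal P$. Hence $[B,y]_tu\to0$. As $B_t\to B_\pm$ strongly$^*$, it follows that
\begin{equation*}
[B_\pm,y_t]u=[B_\pm-B_t,y_t]u+[B,y]_tu\to0
\end{equation*}
weakly as $t\to\pm\infty$. By Kaplansky's density theorem we can let $y$ run through a bounded net that converges strongly to $z$. We have $z_t=z$, and so $\norm{(z-y_t)y'\Omega}\leq\norm{y'}\norm{(z-y)\Omega}$ for $y'\in\Gamma'$. Therefore $y_t\to z$ strongly, uniformly in $t$, and $[B_\pm,z]u=0$.

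We conclude that $zGu=Gzu\in\R_0\oplus\R_1$ for $u\in\W$, and Step 2 completes the proof.
\end{proof}

\subsection{Even Central Projections}

The next result says that, away from $e$ and $p_1$, complementary even central projections are separated by $\Z(M)$. We write $z^\perp=1-z$.

\begin{proposition}\label{prop:even}
If $z\in\Z(\Gamma)$ is an even projection and $f$ is the support of $E(z(1-e))E(z^\perp(1-e))$, then $f\leq p_1$.
\end{proposition}
\begin{proof}
We have $fp_\infty=0$ by Theorem \ref{thm:infinite}, and $D>0$ on $f$ by Proposition \ref{prop:kernel}. Let $p\in\Z(M)$ be summable. Then $fp$ is the support of $E(zx)E(z^\perp x)$. By Proposition \ref{prop:kato}, $zp(1-e)\Omega\in\R_0$, and $zpe\in Mpe\subset N$. Thus $zp\in N$ by \eqref{eq:takesaki}.

We work on the even part of $\F p$, where $[Q,x]=x\Pi_0$. Let $P$ be the projection onto $\overline{N\Omega}$. It dominates $\Pi_0$, commutes with $N$, $z$ and $x'$, and satisfies $xP=x'P$. The elements $g\in N$ with $[Q,g]P^\perp=0$ form a weakly closed algebra that contains $Mp$ and $x$, and hence $zp$. Let $\tilde p=p+p_\infty$. Since $zp_\infty\in M$ commutes with $Q$, the operator
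\begin{equation*}
K=\tilde pzQz^\perp=[zp,Q]z^\perp
\end{equation*}
satisfies $K=KP$.

Let $y=\tilde ps(\xi)s(\eta)\tilde p$ with $\xi,\eta\in\H_0$. As $\Pi_0s(\eta)$ vanishes on even vectors, $[Q,y]=y\Pi_0$. Thus
\begin{equation*}
[K,y]=zy\Pi_0z^\perp,\qquad[K,x]=zx\Pi_0z^\perp.
\end{equation*}
The first identity implies $KyP^\perp=0$. It follows that
\begin{equation*}
KxyP^\perp=Kx'PyP^\perp=KyP^\perp x'=0,
\end{equation*}
and the second identity gives $zx\Pi_0z^\perp yP^\perp=0$. Applying the adjoint to $p\Omega$, we obtain $y^*z^\perp E(zx)\Omega\in\overline{N\Omega}$. This space is a right $M$-module, so it contains $y^*z^\perp fp\Omega$. The same holds with $z$ and $z^\perp$ exchanged. Hence $y^*fp\in N$ by \eqref{eq:takesaki}.

In particular, $x$ commutes with $s(\xi)s(\eta)$ for all $\xi\in\tilde p\H_0$ and $\eta\in\H_0fp$. Applying the commutator to $\Omega$ and taking the component of degree four gives $\upsilon_p\otimes\xi\otimes\eta=\xi\otimes\eta\otimes\upsilon_p$. By \eqref{eq:commuting}, $\tilde p\H\otimes\H g\subset\cran\cp_g$ for every central projection $g\leq fp$. Fix a summable $g\leq f$ and let $p$ increase to $1-p_\infty$. Then $\tilde p$ increases to $1$, and Lemma \ref{lem:invertible}(a) shows $g\leq p_1$. Thus $f\leq p_1$.
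\end{proof}

\section{Center and Factoriality}\label{sec:center}

We can now describe the center. Recall that $e$ is the projection onto the joint kernel of the field operators and that $p_1\H$ is the invertible part of $\H$.

\begin{theorem}\label{thm:center}
Let $\phi$ be a faithful normal state on $M$, let $(\H,\J,(\U_t))$ be a Tomita correspondence over $(M,\phi)$ with dimension function $D$, and let $\T$ be a local compatible braided twist with $\norm{\T}<1$. Then the following hold for $\Gamma=\Gamma_\T(\H,\J,(\U_t))$.
\begin{enumerate}[(a)]
\item The projection $e$ is central, $\Gamma e=Me$ and $E(e)=(1-D)_+$.
\item $\Z(\Gamma)(1-p_1)=\bigl(\Z(M)e\oplus\Z_\H(1-e)\bigr)(1-p_1)$.
\item $\Z(\Gamma)p_1$ is generated by $\Z(M)ep_1$, $\Z_\H p_1$, the operators $D^{-1/2}x_c$ for summable projections $c\leq p_1$ in $\Z_\H$, and the operators $s(\xi)$ for invariant vectors $\xi\in p_1\H$.
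\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) was proved in Section \ref{sec:cup}. It implies $\Z(\Gamma)e=\Z(M)e$.

(b) The right side is contained in the left side. Let $z$ be an even central projection. Put $z_1=z(1-e)(1-p_1)$ and $z_2=z^\perp(1-e)(1-p_1)$, and let $c_i=\supp E(z_i)$. Then $z_i\leq c_i\leq1-p_1$, and $c_1c_2=0$ by Proposition \ref{prop:even}. Hence $z_1=c_1(1-e)$. Since $c_1s(\xi)=z_1s(\xi)=s(\xi)z_1=s(\xi)c_1$, we have $c_1\in\Z_\H$.

It remains to show that an odd self-adjoint element $u\in\Z(\Gamma)(1-p_1)$ vanishes. Replacing $u$ by its sign, we may assume that $u^2$ is a projection. The odd elements $ue\in Me$ and $up_\infty\in M$ are zero. By the even case, $u^2=c(1-e)$ with $c=\supp E(u^2)\in\Z_\H$. We have $cp_1=cp_\infty=0$, and $D>0$ on $c$ by (a).

Let $p\leq c$ be summable and $\xi\in p\H_0p$. By Proposition \ref{prop:kato}, the even vector $u\xi$ lies in $\R_0$, so $us(\xi)\in N$. Therefore $s(\xi)=u\cdot us(\xi)$ commutes with $x_p$. The component of degree three of $[x_p,s(\xi)]\Omega$ gives $\upsilon_p\otimes\xi=\xi\otimes\upsilon_p$. By \eqref{eq:commuting}, $p\H p\otimes p\H g\subset\cran\cp_g$ for all central projections $g\leq p$. Letting $p$ increase to $c\in\Z_\H$, we conclude from Lemma \ref{lem:invertible}(a) that $c\leq p_1$. So $c=0$ and $u=0$.

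(c) By Lemma \ref{lem:invertible}(b) we may assume that $p_1=1$ is summable. Let $p=1$, $\upsilon=\upsilon_1$ and $h=D^{-1/2}x$, and let $\mathcal C$ be the von Neumann algebra with the listed generators.

We first show $\mathcal C\subset\Z(\Gamma)$. The map $\Sigma_2=\Sigma(1\otimes\Sigma)$ sends $\xi\otimes\eta\otimes v$ to $s(\xi)s(\eta)v$. It sends $\upsilon\otimes v$ to $xv$, because $\Sigma^*v=(1\otimes\Sigma)(\upsilon\otimes v)$, as one sees by applying $\ell(\xi)^*$. Hence $\Sigma(1\otimes\Sigma_2)=\Sigma_2(1\otimes1\otimes\Sigma)$ sends $\upsilon\otimes\xi\otimes v$ to $xs(\xi)v$ and $\xi\otimes\upsilon\otimes v$ to $s(\xi)xv$. Now \eqref{eq:invertible} gives $xs(\xi)=Ds(\xi)x$ and $D^{1/2}s(\xi)=s(\xi)D^{-1/2}$, so $h$ is central.

If $\xi\in\H$ is invariant, then $s(\xi)$ commutes with $M$. Every subcorrespondence of $\H$ is determined by its left support and also by its right support, so $\overline{M\xi}=g\H=\H g$ with $g=\supp\abs{\xi}$. Thus $\xi\otimes\eta=\eta\otimes\xi$ for all $\eta\in\H$, and applying $\Sigma_2$ shows that $s(\xi)$ is central.

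Conversely, let $z\in\Z(\Gamma)$. The components of $z\Omega$ are invariant. Since $\cp_1$ is an invertible morphism, the invariant vectors of degree $2k$ and $2k+1$ are $c\upsilon^{\otimes k}$ with $c\in\Z(M)$ and $\upsilon^{\otimes k}\otimes\xi$ with $\xi\in\H$ invariant. By induction on $k$, they are linear combinations of vectors $c'h^j\Omega$ and $h^js(\xi')\Omega$, respectively, with $c'\in\Z(M)$ and $\xi'$ invariant. If $z$ is odd, then $z\in\mathcal C$ by \eqref{eq:takesaki}.

If $z$ is even, then by \eqref{eq:takesaki} it is the strong limit of a bounded net $(y_i)$ of polynomials in $h$ with coefficients in $\Z(M)$. Let $\hat y_i$ be obtained by applying $\alpha$ to the coefficients. Then $y_i+\hat y_i\in\mathcal C$ and $s(\xi)\hat y_i=y_is(\xi)$ for $\xi\in\H_0$. Hence
\begin{equation*}
x\hat y_i=\Sigma(1\otimes y_i)\Sigma^*\to\Sigma(1\otimes z)\Sigma^*=xz
\end{equation*}
strongly. It follows that $hz=\lim_i\frac12h(y_i+\hat y_i)\in\mathcal C$. Since $h$ has support $1-e$ and $ze\in\Z(M)e$, we get $z\in\mathcal C$.
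\end{proof}

\begin{corollary}\label{cor:factor}
Under the assumptions of Theorem \ref{thm:center}, the following hold.
\begin{enumerate}[(a)]
\item If $D>1$ almost everywhere, then $\Z(\Gamma)=\Z_\H$.
\item If $\H\neq0$, then $\Gamma$ is a factor if and only if $\Z_\H=\IC1$, $D\geq1$ and $D$ is not the constant $1$.
\item If $M$ is a factor, then $\Gamma$ is a factor if and only if $\H$ is not invertible.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $e=0$ if and only if $D\geq1$, and in this case $D=1$ on $p_1$ by \eqref{eq:invertible}. As $p_1\in\Z_\H$, this proves (a) and the sufficiency in (b). If $\Gamma$ is a factor and $\H\neq0$, then $\Z_\H=\IC1$ and $e=0$. Moreover, $p_1=0$, since $D^{-1/2}x_c\Omega$ has a non-zero component of degree two for $c\neq0$ as in Theorem \ref{thm:center}(c). Hence $D\neq1$ by Lemma \ref{lem:invertible}(c). The same lemma reduces (c) to (b), the case $\H=0$ being trivial.
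\end{proof}

\begin{remark}
Both criteria of \cite{KW24} are special cases. Under the mixing assumptions of \cite[Proposition 7.3]{KW24}, there is no non-zero invariant vector in $\H\otimes\H$ by \cite[Lemma 7.2]{KW24}. Thus $(1-p_\infty)\H=0$, and Theorem \ref{thm:infinite} applies. In \cite[Corollary 7.7]{KW24} one has vectors $\xi_i=\J\xi_i$, $i\in I$, such that $\ell(\xi_i)^*\ell(\xi_j)=\delta_{ij}$ and $\ell(S\xi_i)^*\ell(S\xi_i)$ is a projection. This projection is $1$, because $\J\xi_i=\xi_i$ implies $\norm{S\xi_i}\geq\norm{\xi_i}=1$. So $D\geq\abs{I}$ by \eqref{eq:lower}, and the threshold for $\abs{I}$ can be replaced by $\abs{I}\geq2$ for all $\norm{\T}<1$. The example $\H=L^2(M)$ shows that this is optimal.
\end{remark}

\section{Weights, Crossed Products and Type Classification}\label{sec:appl}

In this section we first show that it was no restriction to work with a state if $M$ is $\sigma$-finite. We then apply our results to crossed products of scalar-valued twisted Araki--Woods algebras. For a bounded right module map $X\colon L^2(M)\to\H$ we write $a^*(X)=j_l(X\otimes1)$, which does not depend on the choice of a weight.

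\begin{lemma}\label{lem:weights}
Let $\psi$ be a normal semi-finite faithful weight on $M$, $(\H,\J,(\V_t))$ a Tomita correspondence over $(M,\psi)$ and $\T$ a compatible braided twist with $\norm{\T}<1$. Let $M\subset\hat M$ be an inclusion with a faithful normal conditional expectation $E$ such that
\begin{itemize}
\item the inclusion of bimodules $L^2(M)\subset L^2(\hat M)$ induced by $E$ is identified with $L^2(M)\subset\F$, and the modular objects of $\psi\circ E$ act on $\H^{\otimes n}$ as $\J$ and $(\V_t)$,
\item $\mathfrak XL^2(M)$ is total in $\H$, where $\mathfrak X$ is the set of elements of $\hat M$ of the form $a^*(X)+a^*(Y)^*$.
\end{itemize}
Let $\phi$ be a faithful normal state on $M$, let $(u_t)$ be the Connes cocycle of $\phi$ with respect to $\psi$ and $\U_t\xi=u_t(\V_t\xi)u_t^*$. Then $(\H,\J,(\U_t))$ is a Tomita correspondence over $(M,\phi)$ for which $\T$ is compatible and local, and $\hat M=\Gamma_\T(\H,\J,(\U_t))$.
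\end{lemma}
\begin{proof}
Under the canonical identification of the relative tensor products for $\psi$ and $\phi$, the involution on $\H^{\otimes n}$ is unchanged and the unitary group becomes $u_t\V_t(\cdot)u_t^*$. This gives the Tomita correspondence and compatibility. Since $(u_t)$ is also the cocycle of $\phi\circ E$ with respect to $\psi\circ E$, the modular objects of $\Omega$ act as $\J$ and $(\U_t)$.

The set $\mathfrak X$ is a self-adjoint $M$-bimodule. It is invariant under $\sigma^{\psi\circ E}$ and hence under $\sigma^{\phi\circ E}$. So $\mathfrak X\Omega\subset\dom(S)$ is dense in $\H$ and invariant under $(\U_t)$, and thus a core for $S$. The vectors $v,w\in\hat M'\Omega$ are right bounded, and for $y\in\mathfrak X$ we have
\begin{equation*}
\langle v,yw\rangle=\langle v,j_l(y\Omega\otimes w)\rangle+\langle j_l(Sy\Omega\otimes v),w\rangle.
\end{equation*}
The right side is continuous in $y\Omega$ for the graph norm of $S$. Therefore, if $\xi=S\xi$ is left bounded, $s(\xi)$ is a limit of elements of $\hat M$ in the sense of forms on $\hat M'\Omega$. It follows that $s(\xi)\in\hat M$ and $d(\J\xi)=Js(\xi)J\in\hat M'$. Hence $\T$ is local, and $\Gamma_\T(\H,\J,(\U_t))$ is a subalgebra of $\hat M$ that is invariant under the modular group and has $\Omega$ as a cyclic vector. By Takesaki's theorem, it equals $\hat M$.
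\end{proof}

If $\T$ is local for $(\H,\J,(\V_t))$, then the lemma applies to $\hat M=\Gamma_\T(\H,\J,(\V_t))$ by \cite[Proposition 5.15, Theorem 5.18]{KW24}. So Theorem \ref{thm:center} covers all weights on $\sigma$-finite algebras.

In the following theorem, $H$ is a Hilbert space with an anti-unitary involution $J$ and a strongly continuous unitary group $U_t=e^{itA}$ that commutes with $J$. Part (a) is due to Yang \cite{Yan23} if $\dim H<\infty$, and for multiples of the flip we refer to \cite{KSW23}. Part (b) is due to Houdayer and Trom \cite{HT21} if $T=0$. The idea to view the continuous core as an operator-valued algebra goes back to Shlyakhtenko \cite{Shl98}.

\begin{theorem}\label{thm:scalar}
Let $\dim H\geq2$, let $T$ be a local compatible braided twist on $H\otimes H$ with $\norm{T}<1$, and let $\Gamma_T=\Gamma_T(H,J,(U_t))$.
\begin{enumerate}[(a)]
\item $\Gamma_T$ is a factor. Let $L$ be the closed subgroup of $\IR$ generated by the spectrum of $A$. Then $\Gamma_T$ is of type $\mathrm{II}_1$ if $L=\{0\}$, of type $\mathrm{III}_\lambda$ if $L=\mathbb Z\log\lambda$ with $0<\lambda<1$, and of type $\mathrm{III}_1$ if $L=\IR$.
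\item Let $\pi$ be a unitary representation of a countable group $G$ on $H$ that commutes with $J$ and $(U_t)$, and assume that $\pi\otimes\pi$ commutes with $T$. The crossed product $\Gamma_T\rtimes G$ by the induced action is a factor if and only if $\pi(g)\neq1$ for every non-trivial $g\in G$ with finite conjugacy class.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(G,\pi)$ be as in (b), or let $G=\IR$ and $\pi=U$. We also write $\pi$, $U$ and $J$ for the second quantizations on $\F_T(H)$. Represent $\hat M=\Gamma_T\rtimes G$ on $L^2(G,\F_T(H))$, where it is generated by $1\otimes\Gamma_T$ and the unitaries $\lambda_g\otimes\pi(g)$. The latter generate a copy $M$ of $L(G)$, which is $\sigma$-finite. The vacuum state induces a faithful normal expectation $E$ onto $M$, and its dual weight is $\psi\circ E$, where $\psi$ is the Plancherel trace. The modular objects of the dual weight are $1\otimes U_t$ and $f\mapsto(g\mapsto\pi(g)Jf(g^{-1}))$, see \cite[Section X.1]{Tak03}.

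They make $\H=L^2(G,H)$ a Tomita correspondence over $(M,\psi)$. As in \cite[Section 6.3]{KW24} for discrete groups, the formula
\begin{equation*}
(f\otimes_\psi f')(g)=\int_Gf(k)\otimes\pi(k)f'(k^{-1}g)\,dk
\end{equation*}
for compactly supported continuous functions identifies $\H^{\otimes n}$ with $L^2(G,H^{\otimes n})$, compatibly with the involutions and unitary groups. For $\T=1\otimes T$ it identifies $\F$ with $L^2(G,\F_T(H))$, and $1\otimes s(\xi)\in\mathfrak X$ for $\xi\in\dom(S)$. Thus Lemma \ref{lem:weights} applies.

If $(\xi_i)$ is a finite orthonormal family in $\dom(S)\subset H$, then \eqref{eq:lower} for the vectors $(1\otimes s(\xi_i))\Omega$ gives $D\geq\sum_i\norm{S\xi_i}^2$. Hence $D\geq\Tr U_{-i}\geq2$, and by Corollary \ref{cor:factor}(a),
\begin{equation*}
\Z(\Gamma_T\rtimes G)=\{c\in\Z(L(G))\mid(\lambda\otimes\pi)(c)=c\otimes1\text{ on }L^2(G,H)\}.
\end{equation*}
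For discrete $G$, these are the elements whose Fourier coefficients are constant on conjugacy classes and supported in $\ker\pi$. This proves (b) and, for trivial $G$, the factoriality of $\Gamma_T$.

For $G=\IR$, the crossed product is the continuous core of $\Gamma_T$. After a Fourier transform, its center consists of the functions $f\in L^\infty(\IR)$ with $f(\,\cdot+\omega)=f$ for almost all $\omega$ with respect to the spectral measure of $A$. The periods of $f$ form a closed group, so the center is $L^\infty(\IR/L)$, and the dual action is by translations. This is the flow of weights of $\Gamma_T$, and it determines the type if $L\neq\{0\}$ \cite[Chapter XII]{Tak03}. If $L=\{0\}$, the vacuum state is a trace on the infinite-dimensional factor $\Gamma_T$.
\end{proof}

\end{document}
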